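\documentclass[a4paper,11pt]{article}

\usepackage{mathpazo}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[small]{titlesec}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem*{problem}{Problem}

\newcommand{\IG}{\mathsf{IG}}
\newcommand{\RIG}{\mathsf{RIG}}
\newcommand{\rel}[1]{\textsf{(R#1)}}

\title{An Elementary Proof of the Gray--Ru\v{s}kuc Theorem on Free Idempotent Generated Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Gray and Ru\v{s}kuc showed that free idempotent generated semigroups, and their regular analogues, can have arbitrary maximal subgroups. We give a short proof of their four realisation theorems, finiteness statements included, in the stronger form for bands due to Dolinka and Ru\v{s}kuc. Our band consists of a rectangular band with four columns and four further elements. The proof works directly with the defining relations. It needs no presentation theorem for subgroups, no singular squares and no structure theory of semigroups.
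\end{abstract}

\section{Introduction and summary of results}
\label{sec_intro}

Write $E$ for the set of idempotents of a semigroup $S$. Two elements $s,t\in E$ form a \emph{basic pair} if $\{s,t\}\cap\{st,ts\}\neq\emptyset$, in which case $st$ and $ts$ are again idempotents. Retaining only these products gives the \emph{free idempotent generated semigroup}
\begin{equation}
\label{eq_IG}
\IG(E)=\langle E \mid s\cdot t=st\ \ (\{s,t\}\text{ a basic pair})\rangle,
\end{equation}
where $s\cdot t$ is a two-letter word and $st$ is a single letter. For regular $S$, the \emph{free regular idempotent generated semigroup} $\RIG(E)$ is obtained by imposing the further relations
\begin{equation}
\label{eq_RIG}
s\cdot h\cdot t=s\cdot t\qquad (s,h,t\in E,\ \ sht=st\text{ and }ths=h\text{ in }S).
\end{equation}
These semigroups go back to the work of Nambooripad \cite{Na} and Easdown \cite{Ea} on biordered sets. The \emph{maximal subgroup} of a semigroup $F$ at an idempotent $e$ is the group of units of the monoid $eFe$.

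The maximal subgroups of $\IG(E)$ were once expected to be free \cite{McE}. Brittenham, Margolis and Meakin \cite{BMM} found $\mathbb{Z}\oplus\mathbb{Z}$ among them, and Gray and Ru\v{s}kuc then proved the following.

\begin{thm}[{\cite[Theorems 1--4]{GR}}]
\label{thm_GR}
Let $G$ be a group. Then $G$ is isomorphic to a maximal subgroup of:
\begin{enumerate}
\item[\textup{(1)}] $\IG(E)$, for some semigroup $S$;
\item[\textup{(2)}] $\IG(E)$, for some finite semigroup $S$, if $G$ is finitely presented;
\item[\textup{(3)}] $\RIG(E)$, for some regular semigroup $S$;
\item[\textup{(4)}] $\RIG(E)$, for some finite regular semigroup $S$, if $G$ is finite.
\end{enumerate}
\end{thm}

The original proof applies a general presentation for the maximal subgroups \cite[Theorem 5]{GR} to two constructions. That presentation is derived, through an analysis of eight cases, from Reidemeister--Schreier rewriting \cite{Ru} and from structural results on $\IG(E)$ \cite{Ea,Fi,Na}.

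Two simplifications have appeared since. Gould and Yang \cite{GY} avoid the presentation by calculating with endomorphisms of a free $G$-act. They still use the structural results, and their method does not give part (2). Dolinka and Ru\v{s}kuc \cite{DR} obtain all four parts from a single \emph{band} (a semigroup of idempotents), and extend (4) to finitely presented groups. Their proof takes the general presentation as its starting point.

We prove the following using neither the presentation nor the structural results.

\begin{thm}
\label{thm_main}
For every group $G$ there is a band $B$, finite if $G$ is finitely presented, such that $\IG(B)=\RIG(B)$ and this semigroup has a maximal subgroup isomorphic to $G$. One may take $B$ to be the union of a rectangular band with four columns and a right zero semigroup with four elements.
\end{thm}

Bands are regular semigroups and finite groups are finitely presented, so Theorem \ref{thm_main} contains every part of Theorem \ref{thm_GR}. Its first sentence is the result of \cite{DR}; the contribution here is the particular band and the proof that it allows.

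Several ingredients are borrowed. Relations of the form $ab=c$ are used in \cite{GR}, as is a rectangular band indexed by tuples of group elements and acted on by a fixed number of idempotents. Obtaining a band by taking these idempotents to have a common kernel with two classes is an idea from \cite{DR}. Direct calculation with products like \eqref{eq_bracket} below, and the use of a free $G$-act to tell them apart, appear in \cite{GY}. The saving comes from indexing the rows by $4\times 4$ matrices, on which the extra idempotents act by substitution of indices. A single identity, Lemma \ref{lem_identities}(ii), then replaces the enumeration of singular squares.

Section \ref{sec_prelims} records two elementary facts about groups. The band is built in Section \ref{sec_construction}, and the maximal subgroup is computed in Section \ref{sec_subgroup}.

\section{Preliminaries}
\label{sec_prelims}

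\subsection{Defining sets}

Call a generating set $A$ of a group $G$ a \emph{defining set} if $1\in A$ and every mapping $a\mapsto\overline{a}$ from $A$ to a group which satisfies
\begin{equation}
\label{eq_partial}
\overline{a}\,\overline{b}=\overline{ab}\qquad\text{whenever } a,b,ab\in A
\end{equation}
extends to a homomorphism on $G$. The next lemma is the standard reduction to relations of the form $ab=c$.

\begin{lemma}
\label{lem_defining}
Every group has a defining set, and every finitely presented group has a finite one.
\end{lemma}

\begin{proof}
Let $G=\langle Z\mid R\rangle$. Let $A$ consist of $1$, the elements $z^{\pm1}$ $(z\in Z)$, and the elements represented by prefixes of relators. This set is finite if the presentation is. A mapping satisfying \eqref{eq_partial} has $\overline{1}=1$ and $\overline{z^{-1}}=\overline{z}^{\,-1}$. By induction, $\overline{z_1}\cdots\overline{z_n}=\overline{z_1\cdots z_n}$ for each prefix $z_1\cdots z_n$ of a relator, where $z_i\in Z\cup Z^{-1}$. For a whole relator the right hand side is $\overline{1}=1$. So $z\mapsto\overline{z}$ defines a homomorphism on $G$, and the same equalities show that it extends the given mapping.
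\end{proof}

\subsection{Multiplicative matrices}

Throughout, let
\[
X=\{1,2\},\qquad Y=\{3,4\},\qquad J=X\cup Y.
\]
A $J\times J$ matrix $p$ over a group is \emph{multiplicative} if $p_{jk}p_{kl}=p_{jl}$ for all $j,k,l\in J$. For example, any four group elements give a multiplicative matrix
\[
M(g_1,g_2,g_3,g_4)=(g_j^{-1}g_l)_{j,l\in J}.
\]
The \emph{corner} of $p$ is the $2\times2$ block $(p_{xy})_{x\in X,\,y\in Y}$. A multiplicative matrix is determined by its corner, because
\begin{equation}
\label{eq_corner}
p_{jj}=1,\qquad p_{lj}=p_{jl}^{-1},\qquad p_{12}=p_{13}p_{23}^{-1},\qquad p_{34}=p_{13}^{-1}p_{14}.
\end{equation}

\section{The construction}
\label{sec_construction}

Fix a group $G$ and a defining set $A$, finite if $G$ is finitely presented. Let $I$ be the set of multiplicative matrices over $G$ whose corner entries lie in $A$. By \eqref{eq_corner}, $I$ is finite when $A$ is. For $a\in A$, let $c_a=M(1,1,a,a)$ be the member of $I$ with all four corner entries equal to $a$.

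For $x\in X$ and $y\in Y$, let $u_{xy}:J\to J$ send all of $X$ to $x$ and all of $Y$ to $y$. We write these four mappings on the right of their arguments. They form a semigroup $U$ in which $uv=v$. For $u\in U$ and $p\in I$, define the matrix $up$ by
\[
(up)_{jl}=p_{ju,lu}.
\]
The matrix $u_{xy}p$ is multiplicative and all its corner entries equal $p_{xy}$, so
\begin{equation}
\label{eq_select}
u_{xy}\,p=c_a,\qquad\text{where } a=p_{xy}.
\end{equation}
Thus $up\in I$, and the definition gives $u(vp)=(uv)p$.

Now let $K=\{e_{p,l} : p\in I,\ l\in J\}$ be a set of new symbols, and multiply the elements of $B=U\cup K$ by the rules
\[
uv=v,\qquad e_{p,k}\,e_{q,l}=e_{p,l},\qquad u\,e_{p,l}=e_{up,l},\qquad e_{p,l}\,u=e_{p,lu}.
\]
To see that this is associative, identify $u$ with the pair of mappings $(p\mapsto up,\ j\mapsto ju)$, and $e_{p,l}$ with the pair of constant mappings with values $p$ and $l$. The rules then describe composition, from right to left on $I$ and from left to right on $J$. Hence $B$ is a band with ideal $K$. It has the shape stated in Theorem \ref{thm_main}, and it is finite if $G$ is finitely presented.

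As an illustration, let $G$ be free abelian on $a,b$. Then $A=\{1,a,b,ab\}$ is a defining set, and $I$ contains matrices with corners
\[
\begin{pmatrix} a&ab\\ 1&b\end{pmatrix}\quad\text{and}\quad\begin{pmatrix} b&ab\\ 1&a\end{pmatrix}.
\]
By \eqref{eq_select}, the four elements of $U$ read off the four entries of a corner. In Lemma \ref{lem_onto} these two matrices will force the images of $a$ and $b$ to commute.

In general, the basic pairs are visible from the multiplication rules. The presentation \eqref{eq_IG} for $F=\IG(B)$ consists of exactly the following relations, where $u,v\in U$, $p,q\in I$ and $k,l\in J$:
\begin{enumerate}
\item[\rel{1}] $u\cdot v=v$;
\item[\rel{2}] $e_{p,k}\cdot e_{q,l}=e_{p,l}$, provided that $p=q$ or $k=l$;
\item[\rel{3}] $u\cdot e_{p,l}=e_{up,l}$ and $e_{p,l}\cdot u=e_{p,lu}$, provided that $up=p$ or $lu=l$.
\end{enumerate}

\begin{lemma}
\label{lem_RIG}
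$\RIG(B)=\IG(B)$.
\end{lemma}

\begin{proof}
Suppose that $sht=st$ and $ths=h$ in $B$. If $s\in K$, then $h=(th)s$ lies in $K$ and has the same second index as $s$, so $s\cdot h=s$ by \rel{2}. If $t\in K$, then $h=t(hs)$ lies in $K$ and has the same first index as $t$, so $h\cdot t=t$ by \rel{2}. Otherwise $sht=st\in U$, so $h\in U$ and $h\cdot t=t$ by \rel{1}. In each case \eqref{eq_RIG} already holds in $\IG(B)$.
\end{proof}

\section{The maximal subgroup}
\label{sec_subgroup}

In this section all products of generators are taken in $F$, and we omit the dots. Put $e_j=e_{c_1,j}$ for $j\in J$, and $e=e_1$. Every entry of $c_1$ is $1$, so $uc_1=c_1$ for all $u\in U$. Hence \rel{2} and \rel{3} give
\begin{equation}
\label{eq_base}
e_je_l=e_l,\qquad e_ju=e_{ju},\qquad ue=e,\qquad e_{p,l}\,e\,e_l=e_{p,l}\,e_l=e_{p,l}.
\end{equation}
To each $p\in I$ we associate a matrix $[p]$ over the monoid $eFe$, with entries
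\begin{equation}
\label{eq_bracket}
[p]_{jl}=e_j\,e_{p,l}\,e\qquad(j,l\in J).
\end{equation}
We shall show that $p_{jl}\mapsto[p]_{jl}$ extends to an isomorphism $G\to eFe$. The reason is that $[p]$ obeys the same two rules as $p$.

\begin{lemma}
\label{lem_identities}
For all $p\in I$, $u\in U$ and $j,k,l\in J$ we have:
\begin{enumerate}
\item[\textup{(i)}] $[p]_{jk}[p]_{kl}=[p]_{jl}$ and $[p]_{jj}=e$;
\item[\textup{(ii)}] $[up]_{jl}=[p]_{ju,lu}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq_base} and \rel{2},
\[
e_j\,(e_{p,k}\,e\,e_k)\,e_{p,l}\,e=e_j\,e_{p,k}\,e_{p,l}\,e=e_j\,e_{p,l}\,e
\qquad\text{and}\qquad e_j\,e_{p,j}\,e=e_je=e.
\]

(ii) Since $u$ fixes both $up$ and $lu$, \rel{3} gives $e_{up,l}\,u=e_{up,lu}=u\,e_{p,lu}$. So, by \eqref{eq_base},
\[
e_j\,e_{up,l}\,e=e_j\,e_{up,l}\,u\,e=e_j\,u\,e_{p,lu}\,e=e_{ju}\,e_{p,lu}\,e.\qedhere
\]
\end{proof}

By (i), each $[p]_{jl}$ is a unit of $eFe$, with inverse $[p]_{lj}$. Let $H$ be the group generated by all these units.

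\begin{lemma}
\label{lem_generation}
$H=eFe$. In particular, $H$ is the maximal subgroup of $F$ at $e$.
\end{lemma}

\begin{proof}
The set $W=\bigcup_{j\in J}He_j$ contains $e$. It is closed under right multiplication by the generators of $F$, since $e_ju=e_{ju}$ and $e_j\,e_{p,l}=[p]_{jl}\,e_l$ by \eqref{eq_base}. Therefore $eFe\subseteq We=H$.
\end{proof}

For $a\in A$ put $\overline{a}=[c_a]_{13}$, and note that $\overline{1}=e\,e_3\,e=e$.

\begin{lemma}
\label{lem_onto}
The mapping $a\mapsto\overline{a}$ extends to a surjective homomorphism $\theta:G\to H$.
\end{lemma}

\begin{proof}
Lemma \ref{lem_identities}(ii) and \eqref{eq_select} give
\begin{equation}
\label{eq_label}
[p]_{xy}=[u_{xy}\,p]_{13}=\overline{p_{xy}}\qquad(p\in I,\ x\in X,\ y\in Y).
\end{equation}
Suppose that $a,b,ab\in A$. The matrix $p=M(1,a,a,ab)$ has corner $\left(\begin{smallmatrix}a&ab\\1&b\end{smallmatrix}\right)$, so it belongs to $I$. By \eqref{eq_label} and Lemma \ref{lem_identities}(i),
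\[
\overline{ab}=[p]_{14}=[p]_{13}\,[p]_{23}^{-1}\,[p]_{24}=\overline{a}\,\overline{b}.
\]
Since $A$ is a defining set, $\theta$ exists. By \eqref{eq_label}, its image contains the corner entries of $[p]$ for every $p\in I$. As $[p]$ is a multiplicative matrix over $H$, it follows from \eqref{eq_corner} that the image contains all entries of $[p]$. These entries generate $H$.
\end{proof}

\begin{lemma}
\label{lem_injective}
The homomorphism $\theta$ is injective.
\end{lemma}

\begin{proof}
Let the generators of $F$ act on the right of $G\times J$ by
\[
(g,j)\,u=(g,ju),\qquad (g,j)\,e_{p,l}=(g\,p_{jl},\,l).
\]
We check that the defining relations are respected. For \rel{1} this is clear. For \rel{2} we need $p_{jk}q_{kl}=p_{jl}$, which holds if $p=q$ or $k=l$. For \rel{3} we need
\[
p_{ju,l}=p_{ju,lu}\qquad\text{and}\qquad p_{jl}=p_{j,lu}.
\]
By multiplicativity, both follow from $p_{l,lu}=1$. This equality is immediate if $lu=l$, while if $up=p$ then $p_{l,lu}=(up)_{l,lu}=p_{lu,lu}=1$.

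Thus $F$ acts on $G\times J$. The idempotent $e$ fixes each point $(g,1)$, and $\overline{a}=e\,e_{c_a,3}\,e$ sends $(g,1)$ to $(ga,1)$. Consequently $\overline{a}^{\,-1}$ sends $(g,1)$ to $(ga^{-1},1)$. Since $A$ generates $G$, it follows that $\theta(h)$ sends $(g,1)$ to $(gh,1)$ for every $h\in G$. Hence $\theta(h)$ determines $h$.
\end{proof}

By Lemmas \ref{lem_generation}--\ref{lem_injective}, the maximal subgroup of $\IG(B)$ at $e$ is isomorphic to $G$. Together with Lemma \ref{lem_RIG}, this proves Theorem \ref{thm_main}, and with it Theorem \ref{thm_GR}.

\section{Concluding remarks}
\label{sec_remarks}

The isomorphism $\theta$ is explicit: it sends $a\in A$ and $a^{-1}$ to the three-letter words $[c_a]_{13}$ and $[c_a]_{31}$. For finite $A$, substituting these words reduces the word problem of $G$ to that of $\IG(B)$. By the Novikov--Boone theorem, some finitely presented group has undecidable word problem. We therefore recover the corollary drawn in \cite{GR}, in the form for bands that follows from \cite{DR}.

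\begin{corollary}
For some finite band $B$, the word problem of $\IG(B)$ is undecidable.
\end{corollary}

Although $B$ is a regular semigroup, for $G\neq 1$ it lies outside the variety of \emph{regular bands}, defined by the identity $rsrtr=rstr$. Indeed, take $1\neq a\in A$ and $p=M(1,a,a,a)$, and put $r=u_{13}$, $s=u_{23}$, $t=e_{p,1}$. In $B$ the two sides then have first indices $c_a$ and $c_1$ respectively. So the construction does not address the following part of a question of Dolinka.

\begin{problem}[{\cite[Problem 2]{Do}}]
Which groups occur as maximal subgroups of $\IG(B)$ when $B$ is a regular band?
\end{problem}

\end{document}
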